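\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\PSL}{\mathrm{PSL}_2\R}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rot}{rot}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Orbits of generalised spin structures]{Orbits of generalised spin
structures and\\moduli of taut contact circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

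\begin{abstract}
Geiges and Gonzalo counted the components of the moduli space of taut
contact circles on a compact left-quotient of $\SL$, and the sheets of each
component over the moduli space of the base orbifold. We give a short proof
of their theorem that needs no generators for the mapping class group. It
rests on the fact that sliding a handle or a cone point around a loop
translates the set of $r$-spin structures. In genus one the same fact shows
that the original count fails in general, and we prove the corrected
statement.
\end{abstract}

\maketitle

\section{Introduction}
Roots of the tangent bundle of a surface, or $r$-spin structures, occur in
algebraic geometry, singularity theory and contact topology. In each of these
subjects one needs to know when two roots are related by a diffeomorphism,
because this determines the components of a moduli space. Geiges and
Gonzalo~\cite{GG} studied the question on hyperbolic $2$-orbifolds. Their
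main theorem \cite[Theorem~11]{GG} describes the moduli space of taut contact
circles on a compact left-quotient of $\SL$ as a branched covering of the
moduli space of the base orbifold, and lists its components and their numbers
of sheets.

The proof in \cite{GG} records a root as a $2g$-tuple, brings the tuple into
a normal form by a sequence of Dehn twists, and tests the Arf invariant on a
list of twists. Randal-Williams~\cite{RW} uses a similar normal form on
surfaces with boundary; see also Salter~\cite[Section~4]{Sa}. Natanzon and
Pratoussevitch~\cite{NP} treat orbifolds by means of level functions on the
coverings of $\PSL$ and generators of the mapping class group.
Jarvis~\cite{Ja} treats pointed curves by degeneration and induction on the
genus.

The proof given here starts from diffeomorphisms that act on the roots as
translations. In genus at least two they settle the case of odd $r$ at once.
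For even $r$ one more Dehn twist suffices, and a single Gauss sum both
separates the orbits and gives their lengths. To reach the moduli space we
replace a representation by its image, which is the kernel of a root. This
makes it unnecessary to determine the automorphisms of the fundamental group
of the $3$-manifold, to lift outer automorphisms of the orbifold group, or to
use Seifert invariants. The tools themselves are classical, and their sources
are given in the remarks. The closest precedent for the method is Kawazumi's
classification of framings~\cite{Ka}, which builds on work of
Johnson~\cite{Jo1,Jo2}.

One clause of \cite[Theorem~11]{GG} cannot be proved as it stands. In genus
one, with cone points of multiplicities $\alpha_1,\ldots,\alpha_n$, the
components correspond to the divisors of
$\gcd(r,\alpha_1-1,\ldots,\alpha_n-1)$ rather than to those of~$r$. This
agrees with the classification in~\cite{NP}. Our statement coincides with the
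original one in every case where the latter is true, and a counterexample to
the original is given at the end. Numbered statements of \cite{GG} are quoted
from the arXiv version.

The paper is arranged as follows. Section~\ref{section:homology} computes the
first homology of the unit tangent bundle, from which
Section~\ref{section:roots} reads off the roots. The translations are
constructed in Section~\ref{section:sliding}, and the orbits are found in
Section~\ref{section:orbits}. Up to that point only elementary topology is
used. Section~\ref{section:lattices} relates roots to lattices in $\SL$,
quoting two classical facts and, as in~\cite{GG}, the algebraic description
of the moduli space. The main result is Theorem~\ref{thm:moduli} in
Section~\ref{section:moduli}.

\section{The homology of the unit tangent bundle}
\label{section:homology}
Let $\Sigma=\Gamma\backslash\Hy^2$ be a closed oriented hyperbolic orbifold
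of genus $g$, with cone points of multiplicities $\alpha_1,\ldots,\alpha_n$.
For a compact subsurface $F\subset\Sigma$ with no cone point on its boundary,
put
\[ \chi^{\orb}(F)=\chi(F)-\sum\Bigl(1-\frac{1}{\alpha_j}\Bigr), \]
the sum running over the cone points in~$F$. Then $\chi^{\orb}(\Sigma)<0$. By
$H_1(\Sigma)$ we mean the homology of the underlying surface.

We regard $ST\Sigma=\Gamma\backslash ST\Hy^2$ as a space of tangent rays. An
orbifold diffeomorphism $f$ then acts on it by its differential, and $f_*$
denotes the induced map on homology or on the fundamental group. Let $h$ be
the class of a positively oriented regular fibre. For $x\in H_1(ST\Sigma)$
and $y\in H_1(\Sigma)$, write $x\cdot y$ for the intersection number of the
projection of $x$ with~$y$.

All curves are closed, oriented and smoothly immersed, and they avoid the
cone points. The tangent rays of a curve or union of curves $c$ define a
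class $\vec c\in H_1(ST\Sigma)$. Reversing $c$ changes the sign of $\vec c$,
since the rays can be rotated continuously through a half turn.

\begin{lem}
\label{lem:basic}
{\rm (a)} If a compact subsurface $F$ contains no cone points, then
$\overrightarrow{\partial F}=\chi(F)h$.

{\rm (b)} The Dehn twist $\tau_c$ along a simple curve $c$ acts on
$H_1(ST\Sigma)$ by $x\mapsto x+(x\cdot c)\,\vec c$.
\end{lem}

\begin{proof}
(a) Extend the tangent field of $\partial F$ to a vector field on $F$ with
finitely many zeros. By the Poincar\'e--Hopf theorem their indices add up to
$\chi(F)$. Outside small discs around the zeros the field is a section of
$ST\Sigma$, and this section is a homology from $\overrightarrow{\partial F}$
to $\chi(F)h$.

(b) Take coordinates $(\xi,\eta)\in A=\R/\Z\times[0,1]$ near $c$, such that
$c$ runs in the $\xi$-direction and an $\eta$-segment has intersection number
$1$ with~$c$. The twist is $(\xi,\eta)\mapsto(\xi+\lambda(\eta),\eta)$, with
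$\lambda=0$ near $0$ and $\lambda=1$ near~$1$; this fixes our convention for
its handedness. Its differential is a shear. Shrinking the shear to the
identity gives a homotopy, relative to the boundary of $STA=A\times S^1$, from
the differential to $\tau_c\times\mathrm{id}$. Represent $x$ by a loop that
meets $A\times S^1$ in segments
$\{\xi\}\times[0,1]\times\{\partial_\xi\}$. Under
$\tau_c\times\mathrm{id}$ each segment acquires one copy of $\pm\vec c$, with
the sign of the crossing.
\end{proof}

Let $c_j$ be the boundary of a small disc $D_j$ around the $j$th cone point.
Away from these discs, let $u_1,v_1,\ldots,u_g,v_g$ be a standard system of
simple curves giving a symplectic basis of $H_1(\Sigma)$.

\begin{lem}
\label{lem:homology}
The abelian group $H_1(ST\Sigma)$ has generators
$\vec u_i,\vec v_i,\vec c_j,h$ and defining relations
\[ \alpha_j\vec c_j=h\quad(1\leq j\leq n),\qquad
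   \vec c_1+\cdots+\vec c_n=(2g-2+n)h. \]
In particular, $h$ is annihilated by the non-zero integer
$\alpha_1\cdots\alpha_n\chi^{\orb}(\Sigma)$.
\end{lem}

\begin{proof}
Add a disc $D_0$ around a regular point, with boundary $c_0$, and put
$\alpha_0=1$. Over the complement of the $n+1$ discs the bundle is trivial,
and its first homology is freely generated by the $\vec u_i$, $\vec v_i$,
$\vec c_1,\ldots,\vec c_n$ and~$h$. In this group
$\vec c_0+\cdots+\vec c_n=(2g-1+n)h$, by Lemma~\ref{lem:basic}(a). Over $D_j$
lies the solid torus $(D^2\times S^1)/\Z_{\alpha_j}$, where the group rotates
both factors through the same angle. The classes $\vec c_j$ and $h$ form a
basis for the first homology of its boundary, and they run once and
$\alpha_j$ times, respectively, along its core. So gluing in this solid torus
imposes exactly the relation $\alpha_j\vec c_j=h$. For $j=0$ this is the last
relation of the lemma.
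\end{proof}

\section{The set of roots}
\label{section:roots}
Consider an $r$-fold covering of $ST\Sigma$ in which a regular fibre has
connected preimage. The element $h$ is central in $\pi:=\pi_1(ST\Sigma)$ and
permutes the sheets by an $r$-cycle. A permutation that commutes with an
$r$-cycle is a power of it. Hence the following definition describes these
coverings up to equivalence.

\begin{defn}
An $r$th \emph{root} of $ST\Sigma$, or \emph{$r$-spin structure}, is a
homomorphism $\delta\colon\pi\to\Z_r$ with $\delta(h)=1$. The set of $r$th
roots is denoted by $\calS_r$.
\end{defn}

A root is determined by its kernel, and it factors through $H_1(ST\Sigma)$.
We abbreviate $\delta(\vec c\,)$ to $\delta(c)$. For a class $y$ in
$H_1(\Sigma)$ or $H_1(\Sigma;\Z_r)$, put $y^*(x)=x\cdot y\in\Z_r$.

\begin{prop}
\label{prop:roots}
The set $\calS_r$ is non-empty precisely when $r$ is prime to every
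$\alpha_j$ and divides $\alpha_1\cdots\alpha_n\chi^{\orb}(\Sigma)$. The group
$H_1(\Sigma;\Z_r)$ then acts freely and transitively on $\calS_r$ by
$\delta\mapsto\delta+y^*$, and every root satisfies
\begin{equation}
\label{eqn:boundary}
\delta(\partial F)=\chi^{\orb}(F)\quad\text{in }\Z_r
\end{equation}
for all compact subsurfaces $F$ with no cone point on the boundary.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:homology}, a root can exist only if each $\alpha_j$ is
invertible in $\Z_r$, and then $\delta(c_j)=1/\alpha_j$. The remaining
relation says that $\chi^{\orb}(\Sigma)=0$ in~$\Z_r$. The values
$\delta(u_i)$, $\delta(v_i)$ are unrestricted, and the intersection form is
unimodular, so the action is free and transitive. For \eqref{eqn:boundary},
remove small discs around the cone points of $F$ and apply
Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{rem}
The existence criterion is \cite[Theorem~3]{GG}, where it is derived from the
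Raymond--Vasquez relations~\cite{RV}. The two formul\ae\ of
Lemma~\ref{lem:basic} are the standard properties of winding numbers; see
Chillingworth~\cite{Ch} and Humphries--Johnson~\cite{HJ}.
\end{rem}

\section{Sliding handles and cone points}
\label{section:sliding}
From now on assume that $\calS_r\neq\emptyset$. Orientation preserving
diffeomorphisms of $\Sigma$, which may permute cone points, act on $\calS_r$
by $f^*\delta=\delta\circ f_*$. Roots in the same orbit will be called
\emph{equivalent}. For $g=0$ there is only one root. For $g\geq1$ put
\begin{equation}
\label{eqn:m}
m=\begin{cases}
\gcd(r,\alpha_1-1,\ldots,\alpha_n-1)&\text{if }g=1,\\
\gcd(r,2)&\text{if }g\geq2.
\end{cases}
\end{equation}

\begin{lem}
\label{lem:slide}
Two roots that agree modulo $m$ are equivalent.
\end{lem}

\begin{proof}
Let $c$ be one of the curves $u_i,v_i$. Its complement is connected and has
genus $g-1$. We can therefore join a collar on the left of $c$, by a band, to
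any one of the discs $D_j$ if $g=1$, and to a one-holed torus without cone
points if $g\geq2$. The result is a subsurface $F$ with $\partial F=c-c'$,
and $\chi^{\orb}(F)$ equals $(1-\alpha_j)/\alpha_j$ or $-2$, respectively.

The diffeomorphism $f=\tau_c\tau_{c'}^{-1}$ slides the cone point or the
handle once around~$c$. The curves $c$ and $c'$ are disjoint and homologous,
so Lemma~\ref{lem:basic}(b) gives
$f_*x=x+(x\cdot c)\overrightarrow{\partial F}$. By \eqref{eqn:boundary},
\[ f^*\delta=\delta+\chi^{\orb}(F)\,c^*
   \quad\text{for every }\delta\in\calS_r. \]
The available coefficients $\chi^{\orb}(F)$ generate the subgroup $m\Z_r$.
Hence the translation by any element of $mH_1(\Sigma;\Z_r)$ is induced by a
diffeomorphism.
\end{proof}

In particular, \emph{for $g\geq2$ and $r$ odd, all $r^{2g}$ roots are
equivalent}.

\begin{rem}
These slides are the usual point-pushing and bounding pair maps. The effect
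of the latter on winding numbers goes back to Chillingworth~\cite{Ch} and
Johnson~\cite{Jo2}; see also Sipe~\cite{Si} and Trapp~\cite{Tr}.
\end{rem}

\section{The orbits of the diffeomorphism group}
\label{section:orbits}
Two cases remain. We begin with genus one, where we write $u,v$ for
$u_1,v_1$.

\begin{prop}
\label{prop:torus}
For $g=1$, two roots are equivalent if and only if they give the same divisor
$d=\gcd(\delta(u),\delta(v),m)$ of~$m$.
\end{prop}

\begin{proof}
Identify the underlying surface with $T^2=\R^2/\Z^2$, smoothly away from the
cone points, so that $u$ and $v$ are coordinate circles. Modulo $m$ we have
$\delta(c_j)=1/\alpha_j\equiv1$, which is the value around a regular point.
So $\delta$ mod~$m$ extends from the complement of the multiple fibres to the
unit tangent bundle $T^2\times S^1$ of the smooth torus. A simple curve $c$
of class $au+bv\neq0$ is isotopic in $T^2$ to a straight one, whose tangent
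direction is constant. Hence $\vec c=a\vec u+b\vec v$ in
$H_1(T^2\times S^1)$, and
\[ \delta(c)\equiv a\,\delta(u)+b\,\delta(v)\pmod m. \]
Taking $c=f(u)$ and $c=f(v)$, we see that every diffeomorphism $f$ acts on
the pair $(s,t)=(\delta(u),\delta(v))$ mod~$m$ by a matrix in
$\mathrm{SL}_2\Z$. So $d$ is invariant.

Conversely, $\tau_u$ and $\tau_v$ act by elementary matrices that generate
$\mathrm{SL}_2\Z$. Working with integer representatives, we can therefore
move $(s,t)$ to $(0,e)\equiv(m,e)$, where $e=\gcd(s,t)$, and from there to
$(0,d)$. Lemma~\ref{lem:slide} completes the proof.
\end{proof}

Now let $r$ be even, so that all $\alpha_j$ are odd. Put
$V=H_1(\Sigma;\Z_2)$. Every class in $V$ contains a simple curve: take an
embedded representative and join its components by bands.

\begin{lem}
\label{lem:form}
For each root $\delta$ there is a function $q_\delta\colon V\to\Z_2$ such
that $q_\delta([c])=\delta(c)+1$ for all simple curves $c$, and
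\begin{equation}
\label{eqn:quadratic}
q_\delta(x+y)=q_\delta(x)+q_\delta(y)+x\cdot y.
\end{equation}
\end{lem}

\begin{proof}
For a union $C$ of $k$ curves in general position, with $l$ double points,
put $q(C)=\delta(C)+k+l\in\Z_2$. Then
$q(C\cup C')=q(C)+q(C')+C\cdot C'$. Smoothing a double point compatibly with
the orientations changes both $k$ and $l$ by one. It does not change
$\vec C$, because in a suitable chart all tangent directions involved lie in
one quadrant. So it preserves $q$.

If $[C]=0$ in $V$, then after smoothing all double points $C$ bounds a
subsurface~$F$. Orientations of curves do not matter mod~$2$, so
\eqref{eqn:boundary} gives $\delta(C)\equiv\chi(F)\equiv k$, that is,
$q(C)=0$. If $[C]=[C']$, it follows that $q(C\cup C')=0$ and $C\cdot C'=0$,
whence $q(C)=q(C')$. Thus $q$ descends to the required function on~$V$.
\end{proof}

\begin{prop}
\label{prop:even}
For $g\geq2$ and $r$ even there are two orbits, of lengths
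$r^{2g}(2^g\pm1)/2^{g+1}$.
\end{prop}

\begin{proof}
The values on simple curves show that $q_{f^*\delta}=q_\delta\circ f_*$, so
the Gauss sum
\[ \sigma(\delta)=\sum_{x\in V}(-1)^{q_\delta(x)} \]
is constant on orbits. It equals $\pm2^g$, since by \eqref{eqn:quadratic}
\[ \sigma(\delta)^2=\sum_{x,y\in V}(-1)^{q_\delta(x)+q_\delta(x+y)}
  =\sum_{y\in V}(-1)^{q_\delta(y)}\sum_{x\in V}(-1)^{x\cdot y}=4^g. \]
Let $y\in H_1(\Sigma;\Z_r)$, and use the same letter for its image in~$V$. We
have $q_{\delta+y^*}(x)=q_\delta(x)+x\cdot y=q_\delta(x+y)+q_\delta(y)$, and
therefore
\[ \sigma(\delta+y^*)=(-1)^{q_\delta(y)}\sigma(\delta). \]
So $\delta+y^*$ can be equivalent to $\delta$ only if $q_\delta(y)=0$.
Suppose that this holds, and let $c$ be a simple curve representing $y$
in~$V$. Then $\delta(c)$ is odd, so $\tau_c^*\delta=\delta+\delta(c)c^*$
agrees with $\delta+y^*$ modulo $m=2$. By Lemma~\ref{lem:slide}, $\delta$ and
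$\delta+y^*$ are equivalent.

Thus $\sigma$ is a complete invariant, and the proportion of roots equivalent
to $\delta$ is the proportion of zeros of $q_\delta$, namely
\[ \frac12\Bigl(1+\frac{\sigma(\delta)}{4^g}\Bigr)
   =\frac{2^g\pm1}{2^{g+1}}. \]
This is less than $1$ for either sign, so both signs occur.
\end{proof}

\begin{rem}
Lemma~\ref{lem:form} and the idea of its proof are due to
Johnson~\cite{Jo1}. The sign of $\sigma$ is the classical Gauss sum
expression for the Arf invariant. For $r=2$, the passage from $\delta$ to
$\delta+y^*$ by one twist also appears in \cite[Section~1]{Ka}.
\end{rem}

\section{Roots as lattices}
\label{section:lattices}
Write $G=\SL$, and let $p\colon G\to\PSL=ST\Hy^2$ be the universal covering.
For $\Sigma=\Gamma\backslash\Hy^2$ we have $ST\Sigma=\pi\backslash G$ with
$\pi=p^{-1}(\Gamma)$, and $h$ generates the centre $\ker p$ of~$G$. By a
\emph{lattice} we mean a discrete cocompact subgroup. The letter $\calR$
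denotes a space of isomorphisms onto lattices, with the topology of pointwise
convergence.

Let $M=\Lambda\backslash G$ for a lattice $\Lambda$. By
\cite[Theorem~2.6]{GG02}, the Teichm\"uller space and the moduli space of
taut contact circles on $M$ are
\[ \T(M)=\Inn(G)\backslash\calR(\Lambda,G),\qquad
   \M(M)=\T(M)/\Out(\Lambda). \]
As in \cite{GG}, we treat these as definitions. We use two classical facts,
both of which also underlie~\cite{GG}.

\begin{itemize}
\item[(A)] The image under $p$ of any lattice $\Lambda\subset G$ is a lattice
in $\PSL$, and the centre of $\Lambda$ is
$\Lambda\cap\langle h\rangle=\langle h^r\rangle$ for some $r\geq1$;
see~\cite{RV} or \cite[Section~4]{Sc}.
\item[(B)] Call a hyperbolic metric on $\Sigma$ together with an orientation
a \emph{structure}, and let $\T(\Sigma)$ be the space of structures modulo
isotopy. It has two components $\T^\pm(\Sigma)$, one for each orientation,
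and the mapping class group acts on it properly discontinuously. Holonomy is
a homeomorphism $\T(\Sigma)\to\Inn(\PSL)\backslash\calR(\Gamma,\PSL)$;
see~\cite{Cho,MS,Zi}.
\end{itemize}

Take $\Gamma=p(\Lambda)$, and $r$ as in~(A). Then $\Sigma$ is the base
orbifold of $M$, and $r$ is its \emph{fibre index}. Since
$\pi=\Lambda\langle h\rangle$, the lattice $\Lambda$ is the kernel of a root
$\delta_0\in\calS_r$. It can be varied in two ways.

First, each $y\in H_1(\Sigma)$ defines an automorphism
$\iota_y(x)=xh^{-x\cdot y}$ of $\pi$. It satisfies
$(\delta_0+y^*)\circ\iota_y=\delta_0$, so it carries $\Lambda$ onto
$\ker(\delta_0+y^*)$.

Secondly, a structure $\mu$ has a developing map $D\colon\Hy^2\to\Hy^2$,
which takes the lift of $\mu$ to the standard structure. Lift the
differential of $D$ to a diffeomorphism of~$G$. Conjugation by this lift
turns left multiplications by elements of $\pi$ into left multiplications,
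since it does so on $\PSL$. We obtain an isomorphism $\theta_\mu$ from $\pi$
onto the full preimage in $G$ of the holonomy group. It covers the holonomy
and sends $h$ to $h^{\pm1}$. The choices involved change $\theta_\mu$ by an
arbitrary conjugation in $G$, and up to conjugation
\begin{equation}
\label{eqn:natural}
\theta_{f^*\mu}=\theta_\mu\circ f_*
\end{equation}
for every diffeomorphism $f$ of~$\Sigma$. When normalised at one tangent ray,
$D$ varies continuously with~$\mu$. So the conjugacy class of $\theta_\mu$ is
a continuous function on $\T(\Sigma)$.

\begin{lem}
\label{lem:teich}
The map $(\mu,y)\mapsto[\theta_\mu\circ\iota_y|_\Lambda]$ is a homeomorphism
$\T(\Sigma)\times H_1(\Sigma)\to\T(M)$.
\end{lem}

\begin{proof}
The map is continuous, and we construct its inverse. Let
$\rho\in\calR(\Lambda,G)$. By (A), applied to $\rho(\Lambda)$, the kernel of
$p\circ\rho$ is the centre of $\Lambda$, and $\rho$ induces an element of
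$\calR(\Gamma,\PSL)$. By (B) this is the holonomy of a unique
$\mu\in\T(\Sigma)$, which depends continuously on~$[\rho]$. Choose
$\theta_\mu$ to cover this holonomy. Then
\[ \rho(x)=\theta_\mu\bigl(xh^{-\varphi(x)}\bigr) \]
for a homomorphism $\varphi\colon\Lambda\to\Z$. By Lemma~\ref{lem:homology},
a non-trivial power of $h$ lies in $[\pi,\pi]=[\Lambda,\Lambda]$. Hence
$\varphi(h^r)=0$. So $\varphi$ factors through $\Gamma$ and, as it kills
elements of finite order, through $H_1(\Sigma)$. Thus $\varphi(x)=x\cdot y$
for a unique $y\in H_1(\Sigma)$.

The action of $G$ on the universal cover of the circle at infinity gives
Poincar\'e's translation number $\rot\colon G\to\R$, a continuous class
function with $\rot(ah)=\rot(a)+1$. The equation
$\pm\,x\cdot y=\rot\theta_\mu(x)-\rot\rho(x)$, for $\mu\in\T^\pm(\Sigma)$,
shows that $y$ depends only on $[\rho]$, and continuously so.
\end{proof}

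For $f$ orientation reversing put $f^*\delta=-\delta\circ f_*$. The full
group $\Diff(\Sigma)$ now acts on $\calS_r$, and
$\ker f^*\delta=f_*^{-1}(\ker\delta)$ in all cases.

\begin{prop}
\label{prop:moduli}
There is a homeomorphism
$\bigl(\T(\Sigma)\times\calS_r\bigr)/\Diff(\Sigma)\to\M(M)$.
\end{prop}

\begin{proof}
Two faithful representations differ by an automorphism of $\Lambda$ exactly
when they have the same image. So the points of $\M(M)$ are the conjugacy
classes of lattices isomorphic to~$\Lambda$. By Lemma~\ref{lem:teich}, the
map $\T(\Sigma)\times H_1(\Sigma)\to\M(M)$ is a continuous open surjection.
It sends $(\mu,y)$ to $\theta_\mu(\ker(\delta_0+y^*))$. Since every root has
the form $\delta_0+y^*$, it descends to a continuous open surjection
\[ \T(\Sigma)\times\calS_r\longrightarrow\M(M),\qquad
   (\mu,\delta)\longmapsto[\theta_\mu(\ker\delta)]. \]
By \eqref{eqn:natural} this is constant on orbits. Conversely, suppose that
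$(\mu,\delta)$ and $(\mu',\delta')$ have the same image. Choose developing
maps $D,D'$ such that $\theta_\mu(\ker\delta)=\theta_{\mu'}(\ker\delta')$.
Applying $p$ shows that the two holonomy groups coincide. So $D^{-1}D'$
normalises $\Gamma$ and descends to a diffeomorphism $f$ of $\Sigma$ with
$\mu'=f^*\mu$ and $\theta_{\mu'}=\theta_\mu\circ f_*$. Then
$f_*(\ker\delta')=\ker\delta$, which means $\delta'=f^*\delta$.
\end{proof}

\begin{rem}
The product structure in Lemma~\ref{lem:teich} is known from
\cite[Section~4]{GG02}, and $\theta_\mu$ is the preferred lift of
\cite[Section~7]{GG}. The view of roots as subgroups of coverings of $\PSL$
is familiar in singularity theory; see \cite[Section~2]{NP}.
\end{rem}

\section{The components of the moduli space}
\label{section:moduli}
Let $\Mod$ be the orientation preserving mapping class group of $\Sigma$, and
$\Mod_\delta$ the stabiliser of a root~$\delta$. A reflection of $\Sigma$
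fixing the cone points exchanges $\T^+(\Sigma)$ and $\T^-(\Sigma)$. So the
moduli space of hyperbolic metrics is $\M(\Sigma)=\T^+(\Sigma)/\Mod$, and
Proposition~\ref{prop:moduli} gives
\[ \M(M)\cong\bigl(\T^+(\Sigma)\times\calS_r\bigr)/\Mod
   \;=\;\coprod_\delta\T^+(\Sigma)/\Mod_\delta, \]
with one root $\delta$ from each orbit. Each piece is connected. It is a
branched covering of $\M(\Sigma)$ whose number of sheets is
$[\Mod:\Mod_\delta]$, the length of the orbit. Here sheets are counted in the
orbifold sense, which is the count made in~\cite{GG}. (If a mapping class
fixes all of $\T^+(\Sigma)$ but moves a root, even generic points of the
covering carry a multiplicity.)

The orbits are known from Proposition~\ref{prop:roots},
Lemma~\ref{lem:slide} and Propositions \ref{prop:torus}
and~\ref{prop:even}. This proves the main result.

\begin{thm}
\label{thm:moduli}
Let $M$ be a compact left-quotient of $\SL$ with fibre index $r$, whose base
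orbifold $\Sigma$ has genus $g$ and cone points of multiplicities
$\alpha_1,\ldots,\alpha_n$. Then $\M(M)\to\M(\Sigma)$ is a branched covering
with $r^{2g}$ sheets, and its components are as follows.
\begin{itemize}
\item[(i)] If $g=0$, the map is a homeomorphism.
\item[(ii)] If $g=1$, there is one component for each positive divisor $d$ of
$m=\gcd(r,\alpha_1-1,\ldots,\alpha_n-1)$. It has as many sheets as there are
pairs $(s,t)\in\Z_r^2$ with $\gcd(s,t,m)=d$.
\item[(iii)] If $g\geq2$ and $r$ is odd, there is one component.
\item[(iv)] If $g\geq2$ and $r$ is even, there are two components, with
$r^{2g}(2^g+1)/2^{g+1}$ and $r^{2g}(2^g-1)/2^{g+1}$ sheets. \qed
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem~11]{GG}, part (ii) is stated with $r$ in place of~$m$. The
two statements agree when $m=r$, which by Proposition~\ref{prop:roots} always
holds for a single cone point. When $m<r$, the original gives too many
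components. For example, a torus with cone points of multiplicities $2$ and
$3$ has $6\chi^{\orb}=-7$, so it carries a root $\delta$ with $r=7$, and
$m=1$. For $M=\ker\delta\backslash G$ the space $\M(M)$ is connected with
$49$ sheets, whereas the original statement predicts two components, with $1$
and $48$ sheets. The discrepancy arises in the proof of \cite[Lemma~6]{GG},
where the action on $\Z_r^2$ is taken to be linear; the slides of cone points
show that it is in general only affine. The invariant $\gcd(s,t,m)$ already
appears in the work of Natanzon and Pratoussevitch~\cite{NP}, and the
corresponding count for pointed curves is \cite[Theorem~3.3.1]{Ja}.
\end{rem}

\end{document}
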